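\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\Da}{\Delta_1}
\newcommand{\Db}{\Delta_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\ell^\star}
\newcommand{\Gs}{\Gamma^\star}
\newcommand{\Xs}{\cX_{\mathrm{stab}}}
\newcommand{\Xm}{\cX_{\mathrm{meta}}}
\newcommand{\bd}{\partial^-\Lambda}

\title{Kawasaki dynamics with two types of particles:\\
a short analysis of the energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Den Hollander, Nardi and Troiani studied a planar lattice gas in a box with an
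open boundary, in which particles of two types hop and unlike neighbors
attract. They found the ground states and the energy barrier between the empty
box and the full box, and proved that all other configurations have stability
level at most $10U-\Da$. Their proof of the last statement combines six energy
reduction mechanisms in a recursive algorithm.

We give short self-contained proofs of all three results, for the same
parameters and with the same constant. Two extremal choices take the place of
the algorithm. A maximal empty rectangle shows that a deep well other than the
empty box has no gaps along the walls. The highest column of particles standing
on a wall then spreads over the whole box. The other two results follow from
one inequality, obtained by counting rows and columns. We also correct the
value of the barrier in part of the region where the critical length is~$1$.
\end{abstract}

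\section{Introduction}

The model is recalled in Section~\ref{s:model} and the notation in
Section~\ref{s:notation}. The theorems are in Section~\ref{s:theorems}.
Section~\ref{s:discussion} compares our proofs with earlier work.

\subsection{The lattice gas and its dynamics}
\label{s:model}

Let $\Lambda\subset\Z^2$ be a rhombus-shaped box, specified in
Section~\ref{s:coord}. Write $\bd$ for the set of its sites with a neighbor
outside $\Lambda$, and $\Lambda^-=\Lambda\setminus\bd$. In a configuration
$\eta\in\cX=\{0,1,2\}^\Lambda$ every site is empty or holds a particle of type
$1$ or $2$, briefly ``a $1$'' or ``a $2$''. By a \emph{bond} of $\eta$ we mean a
pair of neighboring sites of $\Lambda^-$ holding a $1$ and a $2$. If $\eta$ has
$n_i(\eta)$ particles of type $i$ and $B(\eta)$ bonds, then its energy is
\begin{equation}
H(\eta)=\Da n_1(\eta)+\Db n_2(\eta)-UB(\eta).
\end{equation}
Kawasaki dynamics is the Metropolis dynamics for $H$ with the following moves:
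a particle hops to an empty neighboring site of $\Lambda$, a particle is created
on an empty site of $\bd$, or a particle in $\bd$ is annihilated. Each move can
be reversed. As in \cite{HNT2}, we assume throughout that
\begin{equation}
\label{region}
0<\Da<U,\qquad \Db-\Da>2U,\qquad \Da+\Db<4U,
\end{equation}
and we put
\begin{equation}
\eps=4U-\Da-\Db,\qquad \ls=\lceil\Da/\eps\rceil,\qquad K=10U-\Da.
\end{equation}

\subsection{Notation}
\label{s:notation}

\begin{definition}
(a) $\Box$ is the empty configuration, and $\boxplus$ is the pair of full
checkerboards described in Section~\ref{s:coord}.\\
(b) The \emph{communication height} $\Phi(\eta,\eta')$ is the minimum, over all
paths of moves from $\eta$ to $\eta'$, of the largest energy on the path. For
sets, we also minimize over the endpoints. We write
$\Gs=\Phi(\Box,\boxplus)$.\\
(c) The \emph{stability level} of $\eta$ is
$V_\eta=\Phi(\eta,\{\xi\colon H(\xi)<H(\eta)\})-H(\eta)$, with $V_\eta=\infty$
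if there is no such $\xi$.\\
(d) $\Xs$ is the set of minimizers of $H$. The maximum of $V_\eta$ over
$\cX\setminus\Xs$ is $\Gamma$, and the set on which it is attained is $\Xm$.
\end{definition}

\subsection{Main theorems}
\label{s:theorems}

The following results are due to den Hollander, Nardi and
Troiani~\cite[Theorems 1.3--1.5]{HNT2}, apart from the second line of
\eqref{gamma}.

\begin{theorem}
\label{t:ground}
$\Xs=\boxplus$.
\end{theorem}

\begin{theorem}
\label{t:rec}
$V_\eta\le 10U-\Da$ for every $\eta\notin\{\Box\}\cup\boxplus$. If
$\Gs>10U-\Da$, then $\Xm=\{\Box\}$ and $\Gamma=\Gs$.
\end{theorem}

\begin{theorem}
\label{t:gamma}
\begin{equation}
\label{gamma}
\Gs=\begin{cases}
-[\ls(\ls-1)+1]\,\eps+(2\ls+1)\Da+\Db, & \eps\le 2\Da,\\
\Da+\Db, & \eps>2\Da.
\end{cases}
\end{equation}
\end{theorem}

\subsection{Discussion}
\label{s:discussion}

\noindent\textbf{1.}
These theorems supply geometric input for the study of the nucleation time in
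\cite{HNT1}. The critical droplets are analyzed in \cite{HNT3}. We know of no
earlier proof other than the one in \cite{HNT2} (see also the thesis \cite{T}).

\medskip\noindent\textbf{2.}
The main difficulty lies in Theorem~\ref{t:rec}. A checkerboard has two phases,
and a droplet of one phase can obstruct the growth of a droplet of the other.
In \cite{HNT2} the obstacle is grown in its turn, which leads to a recursion
over rectangles that are expanded, merged or removed. We avoid the recursion,
and never need to determine the shape of a cluster. Comparing the number of
sides and corners of an empty rectangle shows that only configurations without
gaps along the walls matter (Proposition~\ref{p:gap}). In such a configuration
the highest column of $1$'s standing on a wall meets no obstruction
(Proposition~\ref{p:widen}).

\medskip\noindent\textbf{3.}
No result of \cite{HNT2} is assumed below, but the elementary operations come
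from there. They are the rotation of a plaquette, which produces the constant
$10U-\Da$, the addition, removal and sliding of a bar, and the completion of a
tile with three given corners. The rotated coordinates, the notion of a beam,
Lemma~\ref{l:sat}, the path in Section~\ref{s:gamma} and the deduction of the
second sentence of Theorem~\ref{t:rec} from the first are also taken from
\cite{HNT2}. Our exposed sites are called lattice-connecting there. The general
approach through stability levels is that of Manzo, Nardi, Olivieri and
Scoppola~\cite{MNOS}.

\medskip\noindent\textbf{4.}
Lemma~\ref{l:iso} replaces the analysis of polyominoes and tiled clusters in
\cite{HNT2}, which relies on Alonso and Cerf~\cite{AC}. It applies to arbitrary
configurations. The underlying isoperimetric problem, for subsets of one
sublattice, is also treated by den Hollander, Nardi and Taati~\cite{HNTa}, and
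counting rows and columns is a classical way to bound a perimeter.

\medskip\noindent\textbf{5.}
In \cite{HNT2} the first line of \eqref{gamma} is stated for all of
\eqref{region}. It fails when $\eps>2\Da$, a case in which $\ls=1$. For
instance, for $(U,\Da,\Db)=(10,1,22)$ it gives $8$, whereas the creation of a
single $2$ already costs $22$.

\medskip\noindent\textbf{Outline.}
After the preliminaries in Section~\ref{s:prep}, we prove
Theorem~\ref{t:ground} in Section~\ref{s:ground}, Theorem~\ref{t:gamma} in
Section~\ref{s:gamma} and Theorem~\ref{t:rec} in Section~\ref{s:rec}.

\section{Coordinates, definitions and two lemmas}
\label{s:prep}

Section~\ref{s:coord} fixes the geometry. Section~\ref{s:lemmas} contains two
estimates on the energy.

\subsection{Coordinates and definitions}
\label{s:coord}

\noindent\textbf{1.}
We give $(x_1,x_2)\in\Z^2$ the coordinates $(a,b)=(x_1-x_2,x_1+x_2)$, which are
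twice the dual coordinates of \cite{HNT2}. The \emph{sites} are now the integer
points with $a\equiv b \pmod 2$, and the neighbors of $(a,b)$ are the four sites
$(a\pm1,b\pm1)$. We call $a$ the \emph{column} and $b$ the \emph{row}. They
increase to the east and to the north, respectively.

\medskip\noindent\textbf{2.}
Fix an integer $L>2\ls$ and put $M=2L+1$. The box $\Lambda$ consists of the
sites in $[-1,M+1]^2$, so $\Lambda^-$ consists of those in $[0,M]^2$. These are
the dual squares of side $L+\frac32$ and $L+\frac12$ of \cite{HNT2}. The four
sides of $[0,M]^2$ are the \emph{walls}. The sites in $[1,2L]^2$ form two
$L\times L$ arrays, one with odd and one with even coordinates. A member of
$\boxplus$ has $2$'s on one of these arrays, $1$'s on the $(L+1)^2$ neighboring
sites, and no other particles. Since $\Da\le\eps\ls\le\eps(L-1)/2$,
\begin{equation}
\label{full}
H(\boxplus)=-\eps L^2+\Da(2L+1)<0=H(\Box).
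\end{equation}

\medskip\noindent\textbf{3.}
A particle with four bonds is \emph{saturated}. A site $x$ is \emph{exposed} if
some lattice path in $\Lambda$ from $x$ to $\bd$ is empty, except possibly at
$x$. A particle of type $i$ can be brought in or taken out along such a path.
While it travels, the energy exceeds that of the configuration without it by at
most $\Delta_i$.

\subsection{Two lemmas on the energy}
\label{s:lemmas}

\begin{lemma}
\label{l:sat}
If a $2$ has at most two bonds, then deleting it lowers the energy. If it has
three bonds, then its fourth neighbor $y$ is in $\Lambda^-$, and setting the
state of $y$ to $1$ lowers the energy.
\end{lemma}

\begin{proof}
The first claim holds because $\Db>2U$. A particle with three bonds is not on a
wall, so $y\in\Lambda^-$. If $y$ is empty, then the energy changes by at most
$\Da-U<0$. If $y$ holds a $2$, then at most three bonds are lost and at least
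one is gained, so the change is at most $\Da-\Db+2U<0$.
\end{proof}

\begin{lemma}
\label{l:iso}
If $\eta$ has $n\ge1$ particles of type $2$, lying in $r$ rows and $s$ columns,
then
\begin{equation}
H(\eta)\ \ge\ -\eps n+\Da(r+s+1)\ \ge\
h(n):=-\eps n+\Da\big(\lceil2\sqrt n\,\rceil+1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of sites holding a $2$, and $N$ the set of all sites of the
infinite lattice with a neighbor in $S$. Among the $4n$ ordered pairs of
neighbors $(x,y)$ with $x\in S$, exactly $4n-B(\eta)$ are not bonds. Each
$y\in N$ holds a $1$ or is the second member of one of these non-bonds. As
$U>\Da$,
\[
H(\eta)=(\Db-4U)n+\Da n_1(\eta)+U[4n-B(\eta)]\ge-(\eps+\Da)n+\Da|N|.
\]
For a finite non-empty $A\subset\Z$ we have $|A+\{\pm1\}|\ge|A|+1$. Hence
$T=S+\{(\pm1,0)\}$ has at least $n+r$ points and meets at least $s+1$ columns,
and $N=T+\{(0,\pm1)\}$ has at least $n+r+s+1$ points. This proves the first
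inequality. The second follows from $rs\ge n$.
\end{proof}

\section{Proof of Theorem~\ref{t:ground}: the stable configurations}
\label{s:ground}

\begin{proof}
Let $\eta\in\Xs$, and let $n$ be its number of $2$'s. By \eqref{full}, $n\ge1$.
By Lemma~\ref{l:sat} all $2$'s are saturated, so they lie in $[1,2L]^2$ and no
two are neighbors. The sites of this square split into the $L^2$ pairs of
neighbors $\{(2i-1,2j-1),(2i,2j)\}$, so $n\le L^2$.

The function $g(t)=-\eps t+\Da(2\sqrt t+1)$ is concave, and
$g(0)>0>g(L^2)=H(\boxplus)$. Thus $g(t)>H(\boxplus)$ for $0\le t<L^2$, and
Lemma~\ref{l:iso} forces $n=L^2$ and $r=s=L$. The $2$'s therefore occupy all
intersections of $L$ rows with $L$ columns. Since these intersections are sites,
their coordinates all have the same parity, so they form one of the two arrays.
All their neighbors hold $1$'s, and any further $1$ would only add $\Da$ to the
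energy. Hence $\eta\in\boxplus$. Both members of $\boxplus$ have the same
energy, so both are stable.
\end{proof}

\section{Proof of Theorem~\ref{t:gamma}: the value of $\Gs$}
\label{s:gamma}

\begin{proof}
We first maximize $h$ over $n\ge1$. For $k\ge1$, the interval on which
$\lceil2\sqrt n\,\rceil=k+1$ starts at $m_k=\lfloor k^2/4\rfloor+1$, and $h$
decreases on it. The difference $h(m_k)-h(m_{k-1})=\Da-\eps\lfloor k/2\rfloor$
is positive exactly when $k\le2\ls-1$. So $h$ is maximal at
$n^\star=m_{2\ls-1}=\ls(\ls-1)+1<L^2$, and $h(n^\star)+\Db$ is the first line of
\eqref{gamma}. If $\eps\le2\Da$, then $h(n^\star)\ge h(1)=3\Da-\eps\ge\Da$.
Otherwise $n^\star=1$ and $h(n^\star)<\Da$. It thus suffices to prove that
\begin{equation}
\Gs=\Db+\max\{\Da,h(n^\star)\}.
\end{equation}

\noindent\emph{Lower bound.}
On any path from $\Box$ to $\boxplus$, some move raises the number of $2$'s from
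$n^\star$ to $n^\star+1$. This is a creation in $\bd$, so by Lemma~\ref{l:iso}
it leads to an energy of at least $h(n^\star)+\Db$. Also, just before the first
bond is formed both types are present, and the energy is at least $\Da+\Db$.

\medskip\noindent\emph{Upper bound.}
List the sites of the odd array as $x_1=(1,1),x_2,\dots,x_{L^2}$, passing from
each square to the next by adding first a column from south to north and then a
row from west to east. Let $\eta_n$ have $2$'s on $x_1,\dots,x_n$ and $1$'s on
their neighbors, with $\eta_0=\Box$. The first $2$ needs four $1$'s. Each later
one needs two new $1$'s if it starts a row or a column, and one otherwise. For
$n\ge1$ the $2$'s of $\eta_n$ have $r+s=\lceil2\sqrt n\,\rceil$, and so
$H(\eta_n)=h(n)$.

To pass from $\eta_n$ to $\eta_{n+1}$, bring a $2$ to $x_{n+1}$ along the empty
diagonal $x_{n+1}+t(1,1)$, $t\ge0$. Then bring in the missing $1$'s. One of them
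uses the same diagonal, and the others belong on a wall. Each costs $\Da$ on
entering and gains $U>\Da$ on arriving. For $n=0$ the energy stays at most
$\Da+\Db$. For $n\ge1$ the $2$ gains at least $2U$ on arriving, so the energy
stays at most $h(n)+\Db$. Finally, $\eta_{L^2}\in\boxplus$.
\end{proof}

\section{Proof of Theorem~\ref{t:rec}: the bound on the stability levels}
\label{s:rec}

Say that $\eta$ \emph{reduces} to $\eta'$ if $H(\eta')\le H(\eta)$ and
$\Phi(\eta,\eta')\le H(\eta)+K$. This relation is reflexive and transitive. Call
$\eta$ a \emph{trap} if $\eta\ne\Box$ and $V_\eta>K$. We must show that every
trap is in $\boxplus$.

No reduction of a trap lowers the energy. A trap is \emph{maximal} if no
reduction of it increases the number of particles. By transitivity, every trap
reduces to a maximal trap, and a reduction of a maximal trap that does not
decrease the number of particles gives another maximal trap.

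Section~\ref{s:access} explains how particles are moved through occupied
regions. Section~\ref{s:gap} shows that a maximal trap has no gaps along the
walls, Section~\ref{s:widen} shows that its highest beam can be widened, and
Section~\ref{s:end} concludes. The sites form one color class of a chessboard,
and it is irrelevant below which one. We may therefore use all symmetries of the
square $[0,M]^2$.

\subsection{Accessible particles}
\label{s:access}

Two sites are \emph{close} if they lie on a common plaquette (a cycle of four
sites), i.e., if they differ by $(\pm1,\pm1)$, $(\pm2,0)$ or $(0,\pm2)$.

\begin{definition}
A site $x$ is \emph{$i$-accessible} if there are distinct sites
$x_0,\dots,x_n=x$, $n\ge0$, such that $x_0$ is exposed or has an exposed
neighbor, consecutive sites are close, and $x_0,\dots,x_{n-1}$ hold particles of
type $i$. A particle of type $i$ is \emph{accessible} if its site is
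$i$-accessible.
\end{definition}

Every site close to an accessible particle of type $i$ is $i$-accessible.
Whether $x$ is $i$-accessible does not depend on the state of $x$. Indeed,
either $x$ is exposed, or its state does not affect which sites are exposed.
Write $\eta-x$ for $\eta$ with the site $x$ emptied.

\begin{lemma}
\label{l:move}
If $\bd$ is empty in $\eta$ and $x$ holds an accessible particle of type $i$,
then
\[
\Phi(\eta,\eta-x)\le H(\eta)+10U-\Delta_i\le H(\eta)+K.
\]
\end{lemma}

\begin{proof}
If $x_0$ is exposed, then take its particle out. Otherwise take out the particle
on its exposed neighbor, take out the one on $x_0$ by the same route, and bring
the first one back. An exposed particle has at most three bonds, so we reach
$\eta-x_0$ without exceeding $H(\eta)+6U<H(\eta)+10U-\Delta_i$.

It remains to go from $\eta-y$ to $\eta-y'$, for close sites $y,y'$ of type $i$,
by hops that leave at most ten bonds fewer than in $\eta$. If $y,y'$ are
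neighbors, then one hop suffices. Otherwise let $y,u,y',v$ be their plaquette.
If $u$ or $v$ is empty or of type $i$, then two hops through that site suffice,
and at most eight bonds are missing in between. If both are of the other type
$j$, then move the vacancy one and a half times around the plaquette:
\[
\begin{array}{l|ccccccc}
\text{states of }y,u,y',v&0jij&j0ij&ji0j&jij0&0ijj&i0jj&ij0j\\ \hline
\text{sites differing from }\eta&1&2&3&4&3&2&1\\
\text{bonds within the plaquette}&2&1&1&2&1&1&2\\
\text{net loss of bonds, at most}&4&7&9&10&9&7&4
\end{array}
\]
For the last line, note that $\eta$ has four bonds within the plaquette, and
that each of its four sites has two neighbors outside it.
\end{proof}

Read backwards, the lemma inserts a particle of type $i$ on an empty
$i$-accessible site of $\Lambda^-$, at a height at most $10U-\Delta_i$ above the
\emph{final} energy. In particular, a removal followed by an insertion, with at
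most one hop in between, is a reduction whenever the final energy does not
exceed the initial one.

\begin{lemma}
\label{l:trap}
In a trap:\\
{\rm(a)} $\bd$ is empty, and every accessible $1$ has a bond;\\
{\rm(b)} every accessible $2$ that neighbors an accessible $1$ is saturated;\\
{\rm(c)} no exposed site holds a $2$.
\end{lemma}

\begin{proof}
(a) Otherwise we could lower the energy by annihilating the particle or by
removing it with Lemma~\ref{l:move}.

(b) We carry out the changes in Lemma~\ref{l:sat}. If the $2$ has at most two
bonds, then remove it. If it has three, then let $y$ be its fourth neighbor. Its
four neighbors form a cycle of close sites, three of which hold $1$'s, one of
them accessible. So $y$ is $1$-accessible. It is also $2$-accessible, being
close to the given $2$. Empty $y$ if necessary and insert a $1$ there. In both
cases we have a reduction that lowers the energy, which is impossible.

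(c) An exposed $2$ has an empty neighbor, and any $1$ next to it is accessible.
By (b) there is no such $1$. So the $2$ has no bonds, and taking it out lowers
the energy.
\end{proof}

\subsection{No gaps along the walls}
\label{s:gap}

\begin{proposition}
\label{p:gap}
In a maximal trap, two neighboring sites of $\Lambda^-$ in rows $0$ and $1$ are
never both empty.
\end{proposition}

\begin{proof}
Suppose otherwise. Then there is an integer rectangle
$Q=[a_0,a_1]\times[b_0,b_1]\subset[0,M]^2$, with $a_0<a_1$ and $b_0<b_1$, that
contains no particle and has a side on a wall. Take $Q$ maximal under inclusion.
From each site of $Q$ a zigzag inside $Q$ leads to that wall, and each site of
$Q^+=[a_0-1,a_1+1]\times[b_0-1,b_1+1]$ has a neighbor in $Q$. So all sites of
$Q^+$ are exposed, and none holds a $2$.

Call a side of $Q$ \emph{inner} if it is not on a wall, and a corner
\emph{inner} if both sides meeting there are. There are one, two or three inner
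sides, and hence fewer inner corners than inner sides. We obtain a contradiction
by assigning to each inner side one of its corners, which will be inner, and
showing that no corner is assigned twice.

\medskip\noindent\emph{Step 1: assigning a corner.}
By symmetry, consider an inner north side, and put $q=b_1+1$. As $Q$ is maximal,
row $q$ has a particle in the columns $[a_0,a_1]$, necessarily a $1$. Within
these columns, extend it to a maximal zigzag string $1,2,1,\dots,2,1$ with its
$1$'s in row $q$ and its $2$'s in row $q+1$. Let $m\ge0$ be the number of $2$'s.

We claim that $m\eps<\Da$. If not, then $m\ge1$, and we build a copy of the
string two rows further south, inside $Q$. The sites of the copy form a path,
which continues from one of its ends through empty sites to $\bd$: horizontally
if $Q$ touches the west or east wall, and southwards otherwise. Bring in the
particles along this path, the farthest first. The first $1$ costs at most
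$\Da$. Each subsequent pair $2,1$ makes four bonds and so gains at least $\eps$.
The energy never rises by more than $2\Da+\Db<K$, and its total change is at
most $\Da-m\eps\le0$. This reduction adds particles, contradicting the
maximality of the trap.

Next, some $1$ of the string has a bond to a particle outside the string. If
not, then take out the particles in order from west to east. Each is exposed
when its turn comes. After $j\le m$ pairs $1,2$ have left, at most $4j$ bonds
are lost and the energy has risen by at most $j\eps<\Da$. In between it is at
most $4U$ higher, and $\Da+4U<K$. When the last $1$ has left, the total change
is at most $m\eps-\Da<0$, which is impossible for a trap.

Since $Q^+$ contains no $2$, this outside bond prolongs the zigzag at one of its
ends. By symmetry, say that the east end is $(a,q)$ and that $(a+1,q+1)$ holds a
$2$. This $2$ neighbors an exposed $1$, so it is saturated by
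Lemma~\ref{l:trap}(b), and $(a+2,q)$ holds a $1$. Since the string is maximal,
$a\le a_1<a+2\le M$. Thus the north-east corner is inner, and we assign it to
the north side. With $p=a_1+1\in\{a+1,a+2\}$, the trap $\eta$ satisfies
\begin{equation}
\label{corner}
\begin{array}{ll}
\eta(p-2,q)=\eta(p,q)=1 & \text{if $(p,q)$ is a site},\\[2pt]
\eta(p,q+1)=2,\quad\eta(p+1,q)=1 & \text{if $(p,q)$ is not a site}.
\end{array}
\end{equation}

\medskip\noindent\emph{Step 2: no corner is assigned twice.}
If this corner is also assigned to the east side, then the mirror image of
\eqref{corner} holds too. When $(p,q)$ is not a site, it gives $\eta(p+1,q)=2$,
contradicting \eqref{corner}. When $(p,q)$ is a site, it gives $\eta(p,q-2)=1$.
Then three neighbors of the empty exposed site $(a_1,b_1)$ hold $1$'s. Bring a
$2$ to this site, necessarily through its fourth neighbor, and then a $1$ to
that neighbor. This reduction lowers the energy by at least $\eps$, again a
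contradiction.
\end{proof}

\subsection{Widening the highest beam}
\label{s:widen}

\begin{definition}
Column $c$ contains a \emph{beam of height $d$} if $(c,d)$ is a site of
$\Lambda^-$ and all sites $(c,b)$ with $0\le b\le d$ hold $1$'s. A \emph{block
of height $d$} consists of beams of height $d$ in columns
$c_0,c_0+2,\dots,c_1$, together with $2$'s on all sites in rows $1,\dots,d$ of
the columns between them. We allow $c_0=c_1$. These beams and blocks stand on
the south wall. Those on the other walls are defined by symmetry.
\end{definition}

\begin{proposition}
\label{p:widen}
Let a maximal trap have a beam of height $d$ in column $c\le M-2$, and no higher
beam in column $c+1$. Then it reduces to a maximal trap that differs from it
only in columns $c+1,c+2$ and has a block of height $d$ in columns $c,c+1,c+2$.
\end{proposition}

\begin{proof}
Let $z_j$ be the unique site of row $j$ in columns $c+1,c+2$. These sites form a
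zigzag path, and $z_j$ is in column $c+2$ if and only if $j\equiv d\pmod 2$. Let
$z_s$ be the lowest occupied one. It is exposed, so it holds a $1$, and
$s\in\{0,1\}$ by Proposition~\ref{p:gap}.

\medskip\noindent\emph{Step 1: we may assume that $z_s$ is in column $c+2$.}
Suppose that it is in column $c+1$, and let $z_s,\dots,z_t$ be the longest
string with alternating states $1,2,1,\dots$. Since $z_j$ is close to $z_{j+2}$,
all its particles are accessible. By Lemma~\ref{l:trap}(b) its $2$'s are
saturated, so it ends with a $1$, and $z_{t+1}$ does not hold a $2$. Its $1$'s
form a beam of height $t$ in column $c+1$, so $t\le d$, and $t<d$ by parity.
Their western neighbors belong to the given beam or to $\bd$. Hence the only
bonds touching the string are the four at each of its $2$'s.

Shift the string by one step along the zigzag, one particle at a time: downwards
if $s=1$ (see Fig.~\ref{f:shift}) and upwards if $s=0$. In the second case
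$z_{t+1}$ may hold a $1$. That particle is accessible, so we remove it first,
and the first hop puts another $1$ in its place. When a $2$ hops, it trades its
two bonds with column $c+3$ for two bonds with the beam in column $c$. So after
each hop the net loss is at most the one bond across the gap in the string, and
at the end there is no loss.

This is therefore a reduction. It cannot lower the energy, so no particle was in
fact removed, and the result is a maximal trap. Its lowest particle on the
zigzag is a $1$ in column $c+2$ and in row $0$ or $1$.

\begin{figure}[htbp]
\[
\begin{array}{cccc}
1& &0& \\ &\mathbf 1& &1\\ 1& &\mathbf 2& \\ &\mathbf 1& &1\\ 1& &0&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{cccc}
1& &0& \\ &0& &1\\ 1& &\mathbf 1& \\ &\mathbf 2& &1\\ 1& &\mathbf 1&
\end{array}
\]
\caption{The shift for $s=1$ and $t=3$, in columns $c,\dots,c+3$ and rows
$0,\dots,4$. The string is in bold.}
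\label{f:shift}
\end{figure}

\medskip\noindent\emph{Step 2: completing the two columns.}
We treat $j=s+2,s+4,\dots,d$ in turn. Let $\eta$ be the current maximal trap, in
which $z_s,\dots,z_{j-2}$ have states $1,2,\dots,1$. We want a $2$ on
$e=z_{j-1}$ and a $1$ on $f=z_j$. The three neighbors of $e$ other than $f$ hold
$1$'s. Whatever their states, $e$ and $f$ are $1$-accessible, being close to
$z_{j-2}$. Moreover $e$ is $2$-accessible, since it neighbors $z_s$ if $j=s+2$
and is close to $z_{j-3}$ otherwise. There are three cases.
\begin{itemize}
\item[(i)] $e$ holds a $2$. It is saturated by Lemma~\ref{l:trap}(b), so $f$
already holds a $1$.
\item[(ii)] $f$ holds a $2$ and $e$ does not. Empty $e$ if necessary, let the
$2$ hop to $e$, and insert a $1$ on $f$. Now at least four bonds touch
$\{e,f\}$. If $e$ held a $1$, then there were at most four, and the particle
numbers are unchanged. If $e$ was empty, then there were at most three, and a
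single $1$ was added, at cost $\Da<U$. So this is a reduction to a maximal trap.
\item[(iii)] Neither holds a $2$. Then $e$ is empty by Lemma~\ref{l:trap}(a).
Insert a $2$ on $e$. The new energy is at most $H(\eta)+\Db-3U$, so by
Lemma~\ref{l:move} we do not exceed $H(\eta)+7U$ on the way. Then insert a $1$
on $f$ if it is empty. This reduction lowers the energy by at least $\eps$, so
the case does not occur.\qedhere
\end{itemize}
\end{proof}

\subsection{Conclusion of the proof}
\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
Let $\eta$ be a trap. Consider all blocks, on any wall, in all maximal traps to
which $\eta$ reduces. There is at least one, because by
Proposition~\ref{p:gap} and Lemma~\ref{l:trap}(c) a maximal trap has a $1$ in
row $0$ or $1$. Choose a block of greatest height $d$ and, subject to this, of
greatest width. Say it belongs to $\xi$ and stands on the south wall, in columns
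$c_0,\dots,c_1$.

By Proposition~\ref{p:widen} and its mirror image, $c_1\ge M-1$ and $c_0\le1$.
So all sites of $\Lambda^-$ in row $d$ hold $1$'s. Since $M$ is odd, they form a
beam of height $M$ on the west or the east wall. Hence $d=M$, and the block is a
member of $\boxplus$. The remaining sites of $\Lambda^-$ lie on the walls, so
they are exposed, and all their neighbors in $\Lambda^-$ hold $1$'s. By
Lemma~\ref{l:trap}(a,c) they are empty, as is $\bd$. Thus $\xi\in\boxplus$.
Since $H(\eta)=H(\xi)$, Theorem~\ref{t:ground} gives $\eta\in\boxplus$. This
proves the first claim.

Applying the first claim repeatedly, we can join any $\zeta$ with $H(\zeta)<0$
to $\boxplus$ without exceeding $H(\zeta)+K<K$. Together with \eqref{full}, this
gives $V_\Box\le\Gs\le\max\{V_\Box,K\}$. If $\Gs>K$, then $V_\Box=\Gs$, and this
exceeds the stability level of every other configuration outside $\Xs$. Hence
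$\Xm=\{\Box\}$ and $\Gamma=\Gs$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AC}
L.\ Alonso and R.\ Cerf,
The three dimensional polyominoes of minimal area,
Electron.\ J.\ Combin.\ 3 (1996), R27.

\bibitem{HNTa}
F.\ den Hollander, F.R.\ Nardi and S.\ Taati,
Metastability of hard-core dynamics on bipartite graphs,
arXiv:1710.10232.

\bibitem{HNT1}
F.\ den Hollander, F.R.\ Nardi and A.\ Troiani,
Metastability for Kawasaki dynamics at low temperature with two types of
particles, Electron.\ J.\ Probab.\ 17 (2012), no.\ 2, 1--26.

\bibitem{HNT2}
F.\ den Hollander, F.R.\ Nardi and A.\ Troiani,
Kawasaki dynamics with two types of particles: stable/metastable configurations
and communication heights, J.\ Stat.\ Phys.\ 145 (2011) 1423--1457.
Statements are cited from arXiv:1105.5291.

\bibitem{HNT3}
F.\ den Hollander, F.R.\ Nardi and A.\ Troiani,
Kawasaki dynamics with two types of particles: critical droplets,
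arXiv:1207.7197.

\bibitem{MNOS}
F.\ Manzo, F.R.\ Nardi, E.\ Olivieri and E.\ Scoppola,
On the essential features of metastability: tunnelling time and critical
configurations, J.\ Stat.\ Phys.\ 115 (2004) 591--642.

\bibitem{T}
A.\ Troiani,
\emph{Metastability for low-temperature Kawasaki dynamics with two types of
particles}, PhD thesis, Leiden University, 2012.

\end{thebibliography}
\end{document}
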